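\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\osc}{osc}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complex Hessian equations in nef classes]
{Degenerate complex Hessian equations in nef classes on compact Hermitian
manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pang--Sun--Wang--Zhou on bounded
solutions of complex Hessian equations in nef Bott--Chern classes of positive
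sup-slope. A single estimate, obtained by applying the maximum principle to a
convex combination of two potentials, bounds the smooth approximate solutions
and also makes a subsequence of them decrease, up to small constants. The
existence proof needs no capacity estimate and no domination principle. It works
for a larger range of exponents and without the non-collapsing hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complex Hessian equations interpolate between the Poisson equation and the
Monge--Amp\`ere equation of the Calabi conjecture. For smooth positive data on a
compact Hermitian manifold, the Monge--Amp\`ere equation was solved by
Tosatti--Weinkove \cite{TW10}, and the Hessian equations by Sz\'ekelyhidi
\cite{Sze18} and Zhang \cite{Zh17}.

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$,
scaled so that $\int_X\omega^n=1$, and let $1\le m\le n$. Given a smooth real
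$(1,1)$-form $\beta$, not necessarily closed, and $0\le f\in L^p(\omega^n)$,
consider the degenerate equation
\begin{equation}\label{eq:main}
(\beta+dd^c\varphi)^m\wedge\omega^{n-m}=cf\omega^n .
\end{equation}
Ko\l odziej--Nguyen \cite{KN16} solved it for $\beta=\omega$, and Guedj--Lu
\cite{GL25} for semipositive and big $\beta$. The main result of
Pang--Sun--Wang--Zhou \cite[Theorems 1.6 and 1.7]{PSWZ25} treats nef classes
whose sup-slope $SL_{\omega,a}$ is positive (see Section \ref{sec:slope}). Our
purpose is to prove it more simply.

\emph{Throughout the paper $\{\beta\}$ is nef, and we fix $a\ge1$ and $S$ with}
\[
SL_{\omega,a}(\{\beta\})>S>0 .
\]
All constants may depend on $X,\omega,\beta,m,a,S$ without further mention, but
never on the parameter $t\in[0,1]$ below. We put
\[
r=\frac{an}{m},\qquad \beta_t=\beta+t\omega,\qquad
H_t(u)=(\beta_t+dd^cu)^m\wedge\omega^{n-m},
\]
and $V_t=\sup\{u\in\SH_m(X,\beta_t,\omega):u\le0\}$. Volumes $|E|$ and norms
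$\|\cdot\|_p$ refer to $\omega^n$. For $0<t\le 1$, a smooth function $\varphi$
is called \emph{$t$-admissible with density $g$} if $\beta_t+dd^c\varphi$ is
$(\omega,m)$-positive and $H_t(\varphi)=g\omega^n$.

The proof rests on the following estimate. It says that a potential which
exceeds $\varphi$ only on a small set cannot exceed it by much.

\begin{theorem}\label{thm:estimate}
Given $q>an$ and $K,M\ge0$, there are constants $T_0,C>0$ with the following
property. Let $\varphi$ be $t$-admissible with density $g$, and let
$v\in\SH_m(X,\beta_t,\omega)$ satisfy $V_t-M\le v\le M$. Put
$E_s=\{v-\varphi\ge s\}$. If, for some $s\in\mathbb R$ and $T\ge T_0$,
\begin{equation}\label{eq:hyp}
\int_{E_s}g^r\log^q(e+g)\,\omega^n\le K\qquad\text{and}\qquad |E_s|\le e^{-T},
\end{equation}
then $v\le\varphi+s+CT^{1-q/(an)}$ on $X$.
\end{theorem}

Taking $v=V_t$ gives the uniform bound. Taking for $v$ a later member of the
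approximating sequence gives the convergence. We obtain the two main theorems.

\begin{theorem}\label{thm:main}
Assume that there is a bounded $\rho\in\SH_m(X,\beta,\omega)$. Let $p>an/m$ and
$0\le f\in L^p(\omega^n)$ with $\int_Xf\omega^n>0$. Then there are $c>0$ and a
bounded $\varphi\in\SH_m(X,\beta,\omega)$ with $\sup_X\varphi=0$ solving
\eqref{eq:main}. Its oscillation is bounded in terms of $p$ and upper bounds for
$\osc_X\rho$ and $\|f\|_p/\|f\|_1$.
\end{theorem}

\begin{theorem}\label{thm:twist}
Under the same assumptions, there is a bounded
$\varphi\in\SH_m(X,\beta,\omega)$ with
\begin{equation}\label{eq:twist}
(\beta+dd^c\varphi)^m\wedge\omega^{n-m}=e^{\varphi}f\omega^n .
\end{equation}
It is bounded from below in terms of $p$ and upper bounds for $\osc_X\rho$ and
$\|f\|_p$. The bounded solution is unique if $\beta$ is
$(\omega,m)$-non-collapsing, that is, if $H_0(w)\ne0$ for every bounded
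$w\in\SH_m(X,\beta,\omega)$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.6 and 1.7]{PSWZ25}, which assume
$a<n/(n-m)$ and
\[
p>\frac{n^2}{m^2-(1-\frac1a)mn}=\frac{an}{m}\cdot\frac{n}{n-a(n-m)},
\]
and which require non-collapsing in order to solve \eqref{eq:main}. Uniqueness
for \eqref{eq:twist} is proved there, as here, only under non-collapsing.

A lower bound for the mass of $f$ is not listed among the data in
\cite[Theorem 1.6]{PSWZ25}. It is used in the proof there, and it cannot be
omitted. Indeed, scaling $f$ does not change $\varphi$, while for $m=1$ and
$\beta=\omega$ K\"ahler the solutions approach a Green function as $f$
concentrates at a point.
\end{remark}

The only earlier proof that we know is the original one. Its $L^\infty$-estimate
adapts Guo--Phong--Tong \cite{GPT23} and Guo--Phong--Tong--Wang \cite{GPTW24}
(see \cite{FMW26} for a recent extension of that method on K\"ahler manifolds).
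It smooths $V_t$, uses a nonlinear test function, and needs an energy bound,
which comes from the integrability theory of $m$-subharmonic functions and
causes the loss in $p$. The limit is then identified by rooftop envelopes and a
domination principle. None of these steps occurs in our existence proof. The
only convergence theorem for Hessian measures that it uses is the one for
decreasing sequences.

Several ideas are borrowed. Combining an auxiliary Monge--Amp\`ere equation with
exponential integrability comes from \cite{GPT23}, and the iteration over level
sets is in the tradition of De Giorgi and Ko\l odziej \cite{Kol98}. Auxiliary
densities concentrated on a level set appear in the stability arguments of Fang
\cite{Fang25}, Guo--Song \cite{GS26} and Mc Gowan \cite{McG26}. In particular,
Lemma \ref{lem:comparison} is close to the comparison in
\cite[Section 4]{McG26}. There the background is strictly admissible, and both
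the solution and the auxiliary potential are first bounded by a separate
$L^\infty$-estimate. Our observation is that no such bounds are needed, so that
this comparison itself proves the $L^\infty$-estimate, uniformly in a nef class.
Sun \cite{Sun23a,Sun23b} extracted decreasing sequences from stability estimates
on K\"ahler manifolds. Our uniqueness proof uses the obstacle $bu-(b-1)v$ of
Guedj--Lu \cite{GL22,GL25}, as does \cite{PSWZ25}, together with the
penalization method of Berman \cite{Ber19} and Guedj--Lu--Zeriahi \cite{GLZ19}.

\section{Preliminaries}\label{sec:prelim}

This section lists the results that we quote. Nothing proved in \cite{PSWZ25} is
used.

\subsection{\texorpdfstring{$(\omega,m)$}{(omega,m)}-subharmonic functions}
For a real $(1,1)$-form $\eta$ put
$\sigma_k(\eta)=\eta^k\wedge\omega^{n-k}/\omega^n$. The form is
$(\omega,m)$-positive, written $\eta\in\Gamma_m(\omega)$, if $\sigma_k(\eta)>0$
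for $1\le k\le m$. For $\eta,\gamma\in\Gamma_m(\omega)$, G\aa rding's inequality
\cite{Gar59} states that
\[
\gamma\wedge\eta^{m-1}\wedge\omega^{n-m}\ge
\sigma_m(\gamma)^{1/m}\sigma_m(\eta)^{1-1/m}\,\omega^n .
\]
Maclaurin's inequalities give $\sigma_1\ge\sigma_m^{1/m}$ on $\Gamma_m(\omega)$,
and $\sigma_m^{1/m}\ge\sigma_n^{1/n}$ on positive forms.

The set $\SH_m(X,\beta_t,\omega)$ consists of the $u\in L^1(X)$ such that
$u(x)=\operatorname{ess}\limsup_{y\to x}u(y)$ for all $x$ and, in the sense of
distributions,
\[
(\beta_t+dd^cu)\wedge\eta_1\wedge\dots\wedge\eta_{m-1}\wedge\omega^{n-m}\ge0
\qquad\text{for all smooth }\eta_i\in\Gamma_m(\omega).
\]
These functions are upper semicontinuous, and an inequality between two of them
holds everywhere once it holds almost everywhere. The set is convex and grows
with $t$. It is stable under integrable decreasing limits and under regularized
suprema of families bounded above; in particular it contains $V_t$ for $t>0$. See
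\cite[Section 9]{GN18} and \cite[Section 1]{GL25}. We also need three standard
facts.

\begin{itemize}
\item[(S1)] If $v\in\SH_m(X,\beta_t,\omega)$, $\phi$ is smooth and $v-\phi$ has
a maximum at $x_0$, then
$(\beta_t+dd^c\phi)\wedge\eta^{m-1}\wedge\omega^{n-m}\ge0$ at $x_0$ for every
smooth $\eta\in\Gamma_m(\omega)$. This is the maximum principle for a linear
elliptic operator; see \cite[Lemma 1.4]{GL25}.

\item[(S2)] The set $\{u\in\SH_m(X,\beta_1,\omega):\sup_Xu=0\}$ is relatively
compact in $L^1$ (\cite[Lemma 3.3]{KN16}, \cite[Proposition 1.6]{GL25}). In
particular $\|u-\sup_Xu\|_1\le C_0$ for all $u\in\SH_m(X,\beta_1,\omega)$.

\item[(S3)] There are $\alpha,A>0$ such that $\int_Xe^{-\alpha\psi}\omega^n\le A$
for every $\beta_1$-plurisubharmonic $\psi$ with $\sup_X\psi=0$. This is Skoda's
uniform integrability theorem \cite[Theorem 8.11]{GZ17}.
\end{itemize}

\subsection{Non-degenerate equations}
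That $\{\beta\}$ is nef means that for every $t>0$ there is a smooth $\phi$ for
which $\beta_t+dd^c\phi$ is a Hermitian metric. Hence, for $0<t\le1$ and smooth
$G>0$, the following equations have smooth solutions.

\begin{itemize}
\item[(E1)] $(\beta_t+dd^c\psi)^n=bG\omega^n$, with $\beta_t+dd^c\psi>0$ and some
constant $b>0$ \cite{TW10}.
\item[(E2)] $H_t(\varphi)=cG\omega^n$, with $\varphi$ $t$-admissible and some
constant $c>0$ \cite[Proposition 21]{Sze18}.
\item[(E3)] $H_t(\varphi)=e^{\lambda\varphi}G\omega^n$, with $\varphi$
$t$-admissible, for any given $\lambda>0$. See \cite[Theorem 3.17]{KN16} and,
for an arbitrary Hermitian reference form, \cite[proof of Theorem 1.7]{GL25}.
\end{itemize}

\subsection{Hessian measures}
Ko\l odziej--Nguyen \cite{KN23} defined the Hessian measures of bounded
$(\omega,m)$-subharmonic functions in a chart. One defines $H_t(u)$ by choosing
locally a smooth $\phi$ with $dd^c\phi\ge\beta_1$ and expanding
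$\bigl(dd^c(u+\phi)+(\beta_t-dd^c\phi)\bigr)^m\wedge\omega^{n-m}$. Applied term
by term, \cite[Lemma 5.1]{KN23} gives:

\begin{itemize}
\item[(H1)] If $t_j\to0$ and $u_j\in\SH_m(X,\beta_{t_j},\omega)$ decrease to a
bounded function $u$, then $u\in\SH_m(X,\beta,\omega)$ and
$H_{t_j}(u_j)\to H_0(u)$ weakly.
\end{itemize}

The next two facts are needed only for uniqueness.

\begin{itemize}
\item[(H2)] Functions in $\SH_m(X,\beta_1,\omega)$ are quasi-continuous, that is,
continuous off open sets of arbitrarily small Hessian capacity
\cite[Theorem 4.9]{KN23}. The measures in (H1) are locally bounded by a fixed
multiple of this capacity. So the convergence in (H1) also holds against bounded
quasi-continuous Borel functions.

\item[(H3)] For bounded $u,v\in\SH_m(X,\beta,\omega)$ and $0<\tau<1$,
\[
H_0(\tau u+(1-\tau)v)\ge\tau^mH_0(u)+(1-\tau)^mH_0(v),
\]
since mixed Hessian measures are positive. If $v\le u$, then
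$\one_{\{u=v\}}H_0(v)\le H_0(u)$. Indeed, $H_0(\max(u,v+\eps))=H_0(v)$ on
$\{u<v+\eps\}$ by \cite[Corollary 5.2]{KN23}, and (H1) allows us to let
$\eps\downarrow0$.
\end{itemize}

\section{Sup-slopes and barriers}\label{sec:slope}

The invariant of \cite{PSWZ25}, which builds on Guo--Song \cite{GS24}, is
defined by $SL_{\omega,a}(\{\beta\})=\lim_{t\downarrow0}SL_{\omega,a}(\{\beta_t\})$,
where
\[
SL_{\omega,a}(\{\beta_t\})=\inf_{F,u}\ \sup_X\frac{e^{-F}(\beta_t+dd^cu)^n}{\omega^n}.
\]
The infimum is over smooth $F,u$ with $\|e^F\|_a\le1$ and $\beta_t+dd^cu>0$. Its
positivity enters only through the next lemma. Put $\kappa=S^{m/n}$.

\begin{lemma}\label{lem:barrier}
For $0<t\le1$ and smooth $G>0$, there is a smooth $\psi$ with
\[
\beta_t+dd^c\psi>0,\qquad \sup_X\psi=0,\qquad
H_t(\psi)\ge\frac{\kappa\,G}{\|G\|_r}\,\omega^n .
\]
\end{lemma}

\begin{proof}
Choose $0<t'\le t$ with $SL_{\omega,a}(\{\beta_{t'}\})\ge S$. Put
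$e^F=(G/\|G\|_r)^{n/m}$, so that $\|e^F\|_a=1$. By (E1), solve
$(\beta_{t'}+dd^c\psi)^n=be^F\omega^n$ with $\sup_X\psi=0$. The pair $(F,\psi)$
competes in the infimum above, so $b\ge S$. Since $\beta_t\ge\beta_{t'}$,
Maclaurin's inequality gives $H_t(\psi)\ge(Se^F)^{m/n}\omega^n$.
\end{proof}

\begin{lemma}\label{lem:density}
There is a constant $C_1$ such that the density $g$ of any $t$-admissible
function $\varphi$ satisfies $\|g\|_r\ge\kappa$ and
$\int_Xg^{1/m}\omega^n\le C_1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:barrier} with $G=g$. At a maximum point of $\psi-\varphi$
we have $0<\beta_t+dd^c\psi\le\beta_t+dd^c\varphi$, and hence
$\kappa g/\|g\|_r\le g$. This is the first inequality. By Maclaurin's inequality
and Stokes' theorem,
\[
\int_Xg^{1/m}\omega^n\le\int_X\beta_t\wedge\omega^{n-1}
+\int_X(\varphi-\sup_X\varphi)\,dd^c(\omega^{n-1}),
\]
and the right side is bounded by (S2).
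\end{proof}

\section{A priori estimates in nef classes}\label{sec:estimate}

Let $\varphi,g,v,M$ and $E_s$ be as in Theorem \ref{thm:estimate}.

\begin{lemma}\label{lem:comparison}
If $0<\delta<1$ and $\|g\one_{E_s}\|_r<\kappa\delta^m$, then there is a smooth
$\beta_t$-plurisubharmonic function $\psi$ with $\sup_X\psi=0$ such that
\[
v-\varphi\le s+\delta(2M-\psi)\quad\text{on }X.
\]
\end{lemma}

\begin{proof}
The set $E_s$ is compact, because $v$ is upper semicontinuous. Multiplying $g$
by a cut-off function and adding a small constant, we find a smooth $G>0$ with
$G>g$ on $E_s$ and $\|G\|_r\le\kappa\delta^m$. Lemma \ref{lem:barrier} provides
$\psi$ with $H_t(\psi)\ge\delta^{-m}G\omega^n$. Let $x_0$ be a maximum point of
\[
\Phi=(1-\delta)v+\delta\psi-\varphi=(v-\varphi)+\delta(\psi-v).
\]
Apply (S1) with $\phi=(\varphi-\delta\psi)/(1-\delta)$ and
$\eta=\beta_t+dd^c\varphi$, and then G\aa rding's inequality. At $x_0$ we get
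\[
g\,\omega^n=\eta^m\wedge\omega^{n-m}
\ge\delta\,(\beta_t+dd^c\psi)\wedge\eta^{m-1}\wedge\omega^{n-m}
\ge G^{1/m}g^{1-1/m}\omega^n .
\]
Thus $g(x_0)\ge G(x_0)$, so $x_0\notin E_s$. Since $\psi\le V_t\le v+M$, it
follows that $\Phi\le\Phi(x_0)\le s+\delta M$ on $X$. Together with $v\le M$,
this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Put $\theta=q/(an)-1>0$, and suppose that \eqref{eq:hyp} holds with $T\ge1$.
Splitting $E_s$ according to whether $g^r\le e^{T/2}$, we get
\[
\int_{E_s}g^r\omega^n\le e^{-T/2}+K(2r/T)^q .
\]
Since $mr=an$, there is therefore a constant $C_2=C_2(q,K)$ such that
$\delta=C_2T^{-q/(an)}$ satisfies $\|g\one_{E_s}\|_r<\kappa\delta^m$. Fix
$T_0\ge\max(1,\log A)$ so large that $\delta<1$ whenever $T\ge T_0$. For such
$T$, take $\psi$ from Lemma \ref{lem:comparison} and put
\[
s'=s+\delta(2M+3T/\alpha)\le s+C_3T^{-\theta},\qquad C_3=C_2(2M+3/\alpha).
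\]
By that lemma, $-\alpha\psi\ge3T$ on $E_{s'}$. So (S3) gives
$|E_{s'}|\le Ae^{-3T}\le e^{-2T}$.

As $E_{s'}\subset E_s$, the pair $(s',2T)$ again satisfies \eqref{eq:hyp}.
Repeating the step with $2T,4T,\dots$, we find that $|E_{s_\infty}|=0$ for
\[
s_\infty=s+C_3\sum_{k\ge0}(2^kT)^{-\theta}=s+CT^{-\theta}.
\]
Hence $v\le\varphi+s_\infty$ almost everywhere, and so everywhere.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $\varphi$ be $t$-admissible with density $g$, and let $q>an$ and $L\ge0$. If
\[
\sup_X\varphi\ge-L\qquad\text{and}\qquad
\int_{\{\varphi\le-L\}}g^r\log^q(e+g)\,\omega^n\le K,
\]
then $\varphi\ge V_t-L-C(q,K)$.
\end{corollary}

\begin{proof}
Take $v=V_t$, $M=0$, $T=T_0$ and $s=L+C_0e^{T_0}$. On $E_s$ we have
$\varphi\le-s\le-L$ and $\sup_X\varphi-\varphi\ge C_0e^{T_0}$. So
$|E_s|\le e^{-T_0}$ by (S2), and Theorem \ref{thm:estimate} applies.
\end{proof}

\begin{remark}
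For $L=0$ and $g=c_te^{F_t}$ this is the estimate of
\cite[Theorems 1.5 and 1.9]{PSWZ25}, with no energy term. Here, as in the proof
given there, $c_t$ is bounded by means of a lower bound for
$\int_Xe^{F_t/m}\omega^n$ (Lemma \ref{lem:density}).
\end{remark}

\section{Solving the Hessian equations in nef classes}\label{sec:solve}

From now on $p>r$, and $\rho\in\SH_m(X,\beta,\omega)$ is bounded. Then
$V_t\ge\rho-\sup_X\rho\ge-\osc_X\rho$. We fix $q=an+1$, and note that an $L^p$
bound for $g$ on a set bounds the integral of $g^r\log^q(e+g)$ over that set.

In the next proposition, a constant $h\ge\varphi_j$ is enough for the existence
theorems. A general $h$ is used in Section \ref{sec:unique}.

\begin{proposition}\label{prop:limit}
Let $t_j\downarrow0$, let $\varphi_j$ be $t_j$-admissible with density $g_j$,
and let $h$ be a bounded Borel function. Assume that
\begin{itemize}
\item[(a)] $\sup_X\varphi_j$ is bounded from below;
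\item[(b)] $\|(\varphi_j-h)_+\|_1\to0$;
\item[(c)] $\|g_j\one_{\{\varphi_j\le h\}}\|_p\le N$ for some $N$ and all $j$.
\end{itemize}
Then, along a subsequence and for some constants $\eps_j\downarrow0$, the
functions $\varphi_j+\eps_j$ decrease to a bounded
$\varphi\in\SH_m(X,\beta,\omega)$, and $g_j\omega^n\to H_0(\varphi)$ weakly.
\end{proposition}

\begin{proof}
By (b) and (S2), the $\varphi_j$ are uniformly bounded above. By (a), (c) and
Corollary \ref{cor:bound} with $L$ large, they are uniformly bounded below. Say
$|\varphi_j|\le M$. By (S2) we may assume that they converge in $L^1$.

Fix $\eps>0$. For $k>j$ we apply Theorem \ref{thm:estimate} to $\varphi_j$ and
$v=\varphi_k\in\SH_m(X,\beta_{t_j},\omega)$, with $s=\eps$. The relevant set is
\[
E=\{\varphi_k-\varphi_j\ge\eps\}\subset\{\varphi_j\le h\}\cup\{\varphi_k\ge h+\eps\}.
\]
The volume of the last set tends to $0$ by (b), and each $g_j$ is bounded. So
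for fixed $j$ we have $\|g_j\one_E\|_p\le N+1$ for all large $k$. Moreover
$|E|\le\eps^{-1}\|\varphi_k-\varphi_j\|_1$, which tends to $0$ as
$j,k\to\infty$. Theorem \ref{thm:estimate} therefore gives $J(\eps)$ such that
\[
\text{for each }j\ge J(\eps),\qquad
\varphi_k\le\varphi_j+2\eps\quad\text{for all large }k .
\]
Choose inductively $j_1<j_2<\cdots$ with $j_i\ge J(2^{-i-2})$ and
$\varphi_{j_{i+1}}\le\varphi_{j_i}+2^{-i-1}$. Then $\varphi_{j_i}+2^{-i}$
decreases, and (H1) applies.
\end{proof}

For the two proofs below, put $t_j=1/j$ and choose smooth $f_j>0$ converging to
$f$ in $L^p$ and almost everywhere, with $\|f_j\|_p\le2\|f\|_p$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\|f\|_1=1$. H\"older's inequality then bounds
$\int_Xf^{1/m}\omega^n$ away from $0$ in terms of $p$ and $\|f\|_p$. By (E2),
solve
\[
H_{t_j}(\varphi_j)=c_jf_j\omega^n,\qquad\sup_X\varphi_j=0 .
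\]
Lemma \ref{lem:density} gives
\[
\frac{\kappa}{2\|f\|_p}\le c_j\le C_1^m\Bigl(\int_Xf_j^{1/m}\omega^n\Bigr)^{-m},
\]
so we may assume that $c_j\to c\in(0,\infty)$. Proposition \ref{prop:limit} with
$h=0$ yields a bounded $\varphi$ with $H_0(\varphi)=cf\omega^n$. Since the
convergence is decreasing and $X$ is compact, $\sup_X\varphi=\lim\eps_j=0$.
Corollary \ref{cor:bound} with $L=0$ gives $\varphi_j\ge-\osc_X\rho-C$ for large
$j$, where $C$ depends on $p$ and an upper bound for $\|f\|_p$. This bound passes
to $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}: existence]
By (E3), solve $H_{t_j}(\varphi_j)=e^{\varphi_j}f_j\omega^n$, and put
$M_j=\sup_X\varphi_j$. Lemma \ref{lem:density} gives
\[
\kappa\le2e^{M_j}\|f\|_p,\qquad
e^{M_j/m}\int_X\bigl(e^{\varphi_j-M_j}f_j\bigr)^{1/m}\omega^n\le C_1 .
\]
By the first inequality, $M_j\ge-L$ with $L=\max\{0,\log(2\|f\|_p/\kappa)\}$. On
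$\{\varphi_j\le-L\}$ the density is at most $f_j$. So Corollary \ref{cor:bound}
gives $\varphi_j\ge-\osc_X\rho-L-C$, a lower bound of the required form.

By (S2) we may assume that $\varphi_j-M_j$ converges almost everywhere to some
$u\in L^1$. Since $\int_X(e^uf)^{1/m}\omega^n>0$, the second inequality and
Fatou's lemma show that $\sup_jM_j<\infty$. Apply Proposition \ref{prop:limit}
with $h=\sup_jM_j$. Along the resulting subsequence,
$e^{\varphi_j}f_j\to e^\varphi f$ in $L^1$, so the limit $\varphi$ solves
\eqref{eq:twist}.
\end{proof}

\section{Uniqueness of the solution}\label{sec:unique}

Proposition \ref{prop:limit} also solves the obstacle problem that is needed for
uniqueness.

\begin{lemma}\label{lem:obstacle}
Let $h$ be a bounded quasi-continuous Borel function. There is a bounded
$w\in\SH_m(X,\beta,\omega)$ such that $w\le h$ almost everywhere and $H_0(w)$
vanishes on $\{w<h\}$.
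\end{lemma}

\begin{proof}
The function $h$ is an almost everywhere limit of uniformly bounded smooth
functions. By dominated convergence, we can choose among them functions $h_j$
with $\|h_j-h\|_1\to0$ and $\|e^{j(h-h_j)}\|_p\le2$. By (E3), there is a
$(1/j)$-admissible $w_j$ with density
\[
g_j=e^{j(w_j-h_j)}=e^{-j(h-w_j)}\,e^{j(h-h_j)} .
\]
Lemma \ref{lem:density} gives $\sup_X(w_j-h_j)\ge j^{-1}\log\kappa$ and
$\|(w_j-h_j)_+\|_1\le mC_1/j$. So (a) and (b) of Proposition \ref{prop:limit}
hold, and (c) holds with $N=2$. Along a subsequence, $w_j+\eps_j$ decreases to a
bounded $w\in\SH_m(X,\beta,\omega)$, and $w\le h$ almost everywhere by (b).

For indices $j\ge l$ of this subsequence we have $w_j\le w_l+\eps_l$. Since
$xe^{-jx}\le1/j$,
\[
\int_X(h-w_l-\eps_l)_+\,g_j\omega^n\le\int_X(h-w_j)_+\,g_j\omega^n\le\frac2j .
\]
Let $j\to\infty$ using (H2), and then let $l\to\infty$ using monotone
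convergence. We obtain $\int_X(h-w)_+H_0(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}: uniqueness]
Let $u,v$ be bounded solutions of \eqref{eq:twist}, and let $b>1$. Take $w$ from
Lemma \ref{lem:obstacle} with $h=bu-(b-1)v$. Then
$b^{-1}w+(1-b^{-1})v\le u$ almost everywhere, hence everywhere. Equality holds
exactly on $D=\{w=h\}$, and $H_0(w)$ is carried by $D$. By (H3),
\[
b^{-m}H_0(w)\le\one_D\bigl(e^u-(1-b^{-1})^me^v\bigr)f\omega^n .
\]
Non-collapsing gives $H_0(w)\ne0$. So at some point $x\in D$,
\[
u(x)-v(x)>m\log(1-b^{-1})\ge-\frac{m}{b-1},
\]
and therefore $\sup_Xw\ge h(x)\ge\inf_Xu-m$. It follows that on $X$
\[
(b-1)(v-u)=u-h\le u-w\le\osc_Xu+m+(\sup_Xw-w).
\]
By (S2), $(b-1)\|(v-u)_+\|_1\le\osc_Xu+m+C_0$. Letting $b\to\infty$ gives
$v\le u$ almost everywhere, hence everywhere. By symmetry, $u=v$.
\end{proof}

\end{document}
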